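\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Op}{\mathsf{Op}_h^{B}}
\newcommand{\Hh}{\widehat H_h}
\newcommand{\D}{\mathbf D}
\newcommand{\M}{\mathbf M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of long-time equidistribution\\
for the magnetic Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
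\maketitle

\begin{abstract}
Lechaux determined the semiclassical measures of magnetic Schr\"odinger
evolutions on $\T^2$ at time scales $\tau_h\gg h^{-1/2}$ by means of a second
microlocalization. We prove his theorem, under the same hypotheses, using only
the ordinary symbolic calculus. The main step is an operator version of van der
Corput's lemma, obtained by differentiating two explicit bounded observables. It
bounds the average over a time $T$ of each nonzero Fourier mode by
$\cO(h^{1/2}+h^{-1/2}T^{-1})$ in operator norm.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T^2=\R^2/\Z^2$ carry a magnetic flux
$\widehat B_0\in2\pi\Z\setminus\{0\}$. Along a sequence $h\to0^+$, we consider
solutions of
\begin{equation}\label{e:equation}
ih\partial_tu_h=\Hh u_h,\qquad u_h(0)=u_h^{(0)},\qquad
\Hh=\Op\big(H(\xi)+hR_h(x,\xi)\big).
\end{equation}
The space $L^2(\T^2,L)$ in which they live, the quantization $\Op$ and the
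symbol classes $\mathscr S^m$ are described in Section~\ref{s:quantization}.
Our standing assumptions are those of Lechaux~\cite{Lechaux}.
\begin{itemize}
\item The symbols $H$ and $R_h=\mathscr R+\cO_{\mathscr S^m}(h)$ are real and
belong to $\mathscr S^m$ for some $m>0$. There is $c>0$ with
$H(\xi)\ge c\langle\xi\rangle^m$ for large $\xi$.
\item Energies $0<E_1<E_2$ are fixed. The gradient $\nabla H$ has no zero on
$\Omega:=H^{-1}([E_1,E_2])$, and $\mathbb S_E:=H^{-1}(E)$ is a single closed
curve for each $E\in[E_1,E_2]$.
\item The initial data have norm $1$, and
$\|u_h^{(0)}-\mathbf 1_{[E_1,E_2]}(\Hh)u_h^{(0)}\|\to0$.
\end{itemize}
The model case is $\Hh=h^2(\mathcal L^B+V)$, where $\mathcal L^B$ is the magnetic
Laplacian of a smooth field
$B=\widehat B_0+\operatorname{curl}A^{\rm per}$ and $V$ is a smooth real
potential. There $H=|\xi|^2$ and $\mathscr R=-2\xi\cdot A^{\rm per}(x)$. When
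$B>0$, Lechaux showed that the densities $|u_h|^2$ become uniform once they are
averaged over times $\tau_h\gg h^{-1/2}$. He deduced this from a theorem in
phase space. The purpose of this note is to give a short proof of that theorem.

\subsection{Semiclassical measures and the main theorem}

Given a time scale $\tau_h>0$, put
\[
w_h(t;a):=\big\langle\Op(a)u_h(t\tau_h),u_h(t\tau_h)\big\rangle .
\]
A \emph{time-dependent semiclassical measure} is a limit $W^B$, along a
subsequence, of the distributions $a\mapsto\int_\R w_h(t;a(t))\,\dd t$ on
$\R\times T^*\T^2$. It has the form $\nu_t^B\otimes\dd t$, with probability
measures $\nu_t^B$ on $\T^2\times\Omega$ (Lemma~\ref{l:measures}). We write
$\lambda_t$ for the $\xi$-marginal of $\nu^B_t$, and $\mu(a)$ for
$\int a\,\dd\mu$.

Let $\Lambda=\Z\mathfrak e_\Lambda$, with $\mathfrak e_\Lambda$ a primitive
vector of $\Z^2$. Denote by $\mathcal I_\Lambda$ the projection onto the Fourier
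modes $e_k(x):=e^{2i\pi k\cdot x}$ with $k\in\Lambda$. It is the average along
the closed geodesics orthogonal to $\Lambda$. With
$(v_1,v_2)^\perp=(-v_2,v_1)$, set
\[
G_{\widehat B_0,\Lambda}(x,\xi):=
\operatorname{Hess}(H)(\xi)\frac{\mathfrak e_\Lambda}{|\mathfrak e_\Lambda|}
\cdot\Big(\widehat B_0\nabla H(\xi)^\perp
+\partial_x\mathcal I_\Lambda(\mathscr R)(x,\xi)\Big).
\]
The geometric hypothesis is that, for every such $\Lambda$,
\begin{equation}\label{e:G}
G_{\widehat B_0,\Lambda}(x,\xi)\ne0
\quad\text{whenever } x\in\T^2,\ \xi\in\Omega\text{ and }
\mathfrak e_\Lambda\cdot\nabla H(\xi)=0 .
\end{equation}
Finally, let $\Upsilon_H^t$ be the flow of
$\widetilde X_H:=-\widehat B_0\nabla H^\perp\cdot\partial_\xi$. It preserves the
proper function $H$, so it is complete. For $E\in[E_1,E_2]$, the curve
$\mathbb S_E$ is one periodic orbit. Its unique invariant probability measure
$\mu_E$ is proportional to arclength divided by $|\nabla H|$, and depends
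continuously on $E$.

\begin{theorem}[{Lechaux \cite[Theorem 1.3]{Lechaux}}]\label{t:main}
Suppose that \eqref{e:G} holds and that $\tau_h\gg h^{-1/2}$. Every
time-dependent semiclassical measure satisfies
\begin{equation}\label{e:product}
\nu_t^B=\dd x\otimes\lambda_t\qquad\text{for a.e. }t .
\end{equation}
Along a further subsequence there is a probability measure $\lambda_0$ on
$\Omega$ such that $w_h(0;b)\to\lambda_0(b)$ for all $b\in\Cc(\R^2)$. The
measure $\sigma^B:=H_*\lambda_0$ satisfies
\begin{equation}\label{e:sigma}
\sigma^B(f)=\lim_{h\to0^+}\big\langle f(\Hh)u_h^{(0)},u_h^{(0)}\big\rangle,
\qquad f\in\Cc(\R),
\end{equation}
and for almost every $t$:
\begin{enumerate}
\item[\rm(i)] if $\tau_h\ll h^{-1}$, then $\lambda_t=\lambda_0$;
\item[\rm(ii)] if $\tau_h=h^{-1}$, then $\lambda_t=(\Upsilon_H^t)_*\lambda_0$;
\item[\rm(iii)] if $\tau_h\gg h^{-1}$, then
$\lambda_t=\int_{E_1}^{E_2}\mu_E\,\sigma^B(\dd E)$.
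\end{enumerate}
\end{theorem}

The difficult assertion is \eqref{e:product}. We obtain it from the following
estimate, which involves neither initial data nor limiting measures.

\begin{theorem}\label{t:norm}
Suppose that \eqref{e:G} holds and let $k\in\Z^2\setminus\{0\}$. There is an
open set $\mathcal N_k\supset\Omega$ such that, for every
$b\in\Cc(\mathcal N_k)$, every $T>0$ and all small $h$,
\[
\left\|\frac1T\int_0^Te^{it\Hh/h}\,\Op(e_kb)\,e^{-it\Hh/h}\,\dd t\right\|
\le C_{k,b}\Big(h^{1/2}+\frac1{Th^{1/2}}\Big).
\]
\end{theorem}

Letting $T\to\infty$ also gives a rate in the stationary problem.

\begin{corollary}[Eigenfunctions]\label{c:eigen}
Suppose that \eqref{e:G} holds. Normalized eigenfunctions $u_h$ of $\Hh$ with
eigenvalues $E_h\in[E_1,E_2]$ satisfy
$\big|\int_{\T^2}e_k|u_h|^2\,\dd x\big|\le C_kh^{1/2}$ for every $k\neq0$.
\end{corollary}

\subsection{Relation to earlier work}

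\subsubsection*{Two-microlocal analysis and magnetic tori}

Theorem~\ref{t:main} extends the quantum unique ergodicity theorem of Morin and
Rivi\`ere~\cite{MR} for magnetic Laplacians. Both \cite{MR} and \cite{Lechaux}
rely on two-microlocal measures, as developed on tori by Maci\`a~\cite{Macia},
Anantharaman, Fermanian-Kammerer and Maci\`a~\cite{AFM}, and Maci\`a and
Rivi\`ere~\cite{MaciaRiviere}. They decompose the limit measure according to
rational directions. Each piece is split at distance $Rh^{1/2}$ from the
resonance, using a rescaled calculus and the double limit $h\to0$,
$R\to\infty$. The inner part is then lifted to a larger phase space, where it is
shown to be invariant under a flow whose orbits escape to infinity.

None of these constructions is needed here. We do owe to \cite{MR,Lechaux} the
scale $h^{1/2}$ and the insight that \eqref{e:G} pushes the momentum through
each resonance. The commutator used for the momentum marginal in
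Section~\ref{s:momentum} is theirs as well. The two-microlocal analysis of
\cite{Lechaux} also describes the scales $\tau_h\lesssim h^{-1/2}$, which lie
outside Theorem~\ref{t:main} and which we do not study.

For constant $B$ and $V=0$, Morin and Rivi\`ere have a second argument, based on
an exact Egorov theorem and stationary phase. It gives the rate $h^{1/2}$ for
eigenfunctions. Corollary~\ref{c:eigen} gives this rate, mode by mode, without
any Egorov theorem. For zero flux, Le Balc'h, Niu and Sun~\cite{LNS} prove
observability at the time scale $h^{-1/2}$ by a normal form reduction to one
dimension.

\subsubsection*{Averaging and positive commutators}

The ingredients of our proof are classical. Its pattern is van der Corput's
second derivative test \cite[Chapter~VIII]{Stein}. In mechanics, the same
pattern underlies the theorems of Arnold~\cite{Arnold} and
Neishtadt~\cite{Neishtadt} on passage through resonance in two-frequency
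systems. The correction $hq$ below is the first step of the usual averaging
method, whose quantum form goes back to Weinstein~\cite{Weinstein}. Estimating a
time integral by a bounded observable with positive Heisenberg derivative is the
method of Putnam and Kato~\cite{Kato}. The arctangent is a traditional choice of
such an observable; see Lavine~\cite{Lavine}. Our contribution is to combine
these devices at the level of operators so as to obtain Theorem~\ref{t:norm}.

\subsection{Strategy of the proof}

\noindent\textbf{The classical picture.}
The mode $e_k$ oscillates with frequency $\omega=2\pi k\cdot\nabla H(\xi)$, while
$\xi$ drifts at speed $\cO(h)$. Near a zero of $\omega$, hypothesis \eqref{e:G}
lets us choose $q(x)$ so that $\omega+hq$ is monotone along the motion, with
derivative of size $h$. By van der Corput's test, one expects each crossing to
contribute $\cO(h^{-1/2})$ to the time integral of $e_k$.

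\medskip
\noindent\textbf{Two observables.}
We quantize the corrected frequency first, and only then take functions of it at
the scale $h^{1/2}$. If $P$ is the quantized frequency, the spectral theorem
defines
\[
Z=(1-ih^{-1/2}P)^{-1},\qquad \Theta=\arctan(h^{-1/2}P),
\]
and the resolvent identity gives their time derivatives. This is why no singular
symbol appears. Differentiating $(Z+Z^2)\Op(e_kb)$ is an integration by parts
that removes everything except a resonant term. Differentiating $\Theta$, with a
fixed cutoff, bounds that term.

\subsection{Plan of the note}

Sections~\ref{s:quantization} and~\ref{s:measures} contain standard
preliminaries. Theorem~\ref{t:norm} is proved in Section~\ref{s:crossing}.
Section~\ref{s:position} deduces \eqref{e:product}, and
Section~\ref{s:momentum} proves (i)--(iii). The only specialized result taken
from the literature is the symbolic calculus
\eqref{e:CV}--\eqref{e:commutator}. The functional calculus we need is derived
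from it in Appendix~\ref{s:appendix}.

\section{Magnetic quantization and Heisenberg derivatives}\label{s:quantization}

\subsection{The symbolic calculus}

The space $L^2(\T^2,L)$ consists of the $u\in L^2_{\rm loc}(\R^2)$ such that
\[
u(x)=e^{i\widehat B_0x_2/2}u(x_1-1,x_2)=e^{-i\widehat B_0x_1/2}u(x_1,x_2-1),
\]
with the norm of $L^2([0,1]^2)$. Its smooth elements form
$\mathcal C^\infty(\T^2,L)$. A smooth function on $T^*\T^2=\T^2\times\R^2$ is in
$\mathscr S^m$ if it and all its derivatives are $\cO(\langle\xi\rangle^m)$. For
$\eta\in2\pi\Z^2$ and $\zeta\in\R^2$, one sets
\[
\Op\big(e^{i(\eta\cdot x+\zeta\cdot\xi)}\big)u(x)
=e^{ih\widehat B_0(\zeta_1x_2-\zeta_2x_1)/2}\,
e^{i\eta\cdot(x+h\zeta/2)}\,u(x+h\zeta),
\]
and $\Op$ is extended to $\mathscr S^m$ by Fourier inversion. In particular,
functions of $x$ act by multiplication.

We use the following facts from
\cite[Proposition~3.4, Theorems~3.5 and~3.7]{MR}. The operator $\Op(a)$
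preserves $\mathcal C^\infty(\T^2,L)$ and has formal adjoint $\Op(\bar a)$.
There are $C,N$ such that, for $a\in\mathscr S^0$ and $0<h\le1$,
\begin{equation}\label{e:CV}
\|\Op(a)\|\le C\max_{|\alpha|\le N}\|\partial^\alpha a\|_\infty .
\end{equation}
For $a,a'$ in bounded subsets of $\mathscr S^{m},\mathscr S^{m'}$, one has
$\Op(a)\Op(a')=\Op(a\star a')$, where
\begin{align}
a\star a'&=aa'+\cO_{\mathscr S^{m+m'}}(h),\label{e:composition}\\
\tfrac ih(a\star a'-a'\star a)&=
\partial_\xi a\cdot\partial_xa'-\partial_xa\cdot\partial_\xi a'
-h\widehat B_0(\partial_\xi a)^\perp\cdot\partial_\xi a'
+\cO_{\mathscr S^{m+m'}}(h^2).\label{e:commutator}
\end{align}
From now on, $\cO(\cdot)$ in an identity between operators refers to the
operator norm. We take $h$ so small that $\Hh$ is essentially self-adjoint on
$\mathcal C^\infty(\T^2,L)$ (Lemma~\ref{l:functional}).

\subsection{Heisenberg derivatives}

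For a bounded operator $A$, let
\[
A(t):=e^{it\Hh/h}Ae^{-it\Hh/h},\qquad \M_TA:=\frac1T\int_0^TA(t)\,\dd t .
\]
We call $A$ \emph{differentiable} if $t\mapsto A(t)$ is $\mathcal C^1$ in norm,
and then put $\D A:=\frac{\dd}{\dd t}A(t)|_{t=0}$. Adjoints, products and bounded
inverses of differentiable operators are differentiable. The map $\D$ commutes
with adjoints, obeys the Leibniz rule, and satisfies
$\D(A^{-1})=-A^{-1}(\D A)A^{-1}$. Moreover,
\begin{equation}\label{e:average}
\|\M_TA\|\le\|A\|,\qquad
\|\M_T\D A\|=\frac{\|A(T)-A\|}{T}\le\frac{2\|A\|}T .
\end{equation}

If $a\in\Cc(T^*\T^2)$, then $A=\Op(a)$ is differentiable and
$\D A=\frac ih[\Hh,A]$. Indeed, $A_1=\frac ih[\Hh,A]$ and $[\Hh,A_1]$, computed
on the core $\mathcal C^\infty(\T^2,L)$, are bounded by the calculus. Hence
$A(t)-A=\int_0^tA_1(s)\,\dd s$ weakly, and the same identity for $A_1$ shows
that the integrand is norm continuous.

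Introduce the force
$F(x,\xi):=-\widehat B_0\nabla H(\xi)^\perp-\partial_x\mathscr R(x,\xi)$. Formula
\eqref{e:commutator} gives
\begin{align}
\D\,\Op(a)&=\Op(\nabla H\cdot\partial_xa)+\cO(h),
&&a\in\Cc(T^*\T^2),\label{e:fast}\\
\D\,\Op(b)&=h\,\Op(F\cdot\nabla b)+\cO(h^2),
&&b=b(\xi)\in\Cc(\R^2).\label{e:slow}
\end{align}

\section{Time-dependent semiclassical measures}\label{s:measures}

\begin{lemma}\label{l:measures}
Let $W^B$ be a time-dependent semiclassical measure. Then
$W^B=\nu^B_t\otimes\dd t$ for a measurable family of probability measures on
$\T^2\times\Omega$. For every bounded interval $I$ and every
$a\in\Cc(\R\times T^*\T^2)$,
\begin{equation}\label{e:convergence}
\int_Iw_h(t;a(t))\,\dd t\longrightarrow\int_I\nu_t^B(a(t))\,\dd t .
\end{equation}
Along a further subsequence, the measure $\lambda_0$ of Theorem~\ref{t:main}
exists, \eqref{e:sigma} holds, and $H_*\lambda_t=\sigma^B$ for a.e.\ $t$.
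\end{lemma}

\begin{proof}
By \eqref{e:CV}, $w_h(t;a)$ is bounded uniformly in $h$ and $t$ by a seminorm of
$a$. We may therefore assume that $b\mapsto w_h(0;b)$ converges to a
distribution $\lambda_0$ on $\R^2$. By Lemma~\ref{l:functional}(1), $W^B$ and
$\lambda_0$ are nonnegative, so they are Radon measures.

Let $f\in\Cc(\R)$. Since $f(\Hh)$ commutes with the evolution,
Lemma~\ref{l:functional}(2) gives
\begin{equation}\label{e:energy}
w_h(t;f\circ H)=\big\langle f(\Hh)u_h^{(0)},u_h^{(0)}\big\rangle+o(1),
\qquad\text{uniformly in }t .
\end{equation}
If $f$ equals a constant $c$ on $[E_1,E_2]$, the right side tends to $c$. Taking
$c=0$ shows that $W^B$ and $\lambda_0$ are carried by $\{\xi\in\Omega\}$. Taking
$c=1$ shows that $\lambda_0$ has mass $1$ and that the time marginal of $W^B$ is
$\dd t$. Disintegration in $t$ now defines $\nu_t^B$. As both integrands in
\eqref{e:convergence} are bounded, that limit follows by approximating
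$\mathbf 1_I$ in $L^1$ by smooth functions. Finally, \eqref{e:energy} at $t=0$
gives \eqref{e:sigma}, and \eqref{e:energy} integrated over arbitrary $I$ gives
$H_*\lambda_t=\sigma^B$ for a.e.\ $t$.
\end{proof}

Here and below, an identity that holds for a.e.\ $t$ for each test function
holds for a.e.\ $t$ as an identity of measures, by separability.

\section{Crossing a periodic direction}\label{s:crossing}

In this section we assume \eqref{e:G}, fix $k\in\Z^2\setminus\{0\}$, and write
\[
\omega(\xi):=2\pi k\cdot\nabla H(\xi),\qquad\eps:=h^{1/2}.
\]

\subsection{The corrected frequency}

\begin{lemma}\label{l:frequency}
Let $\xi_0\in\Omega$ satisfy $\omega(\xi_0)=0$. There are an open ball
$\mathcal N\ni\xi_0$, a real symbol $g\in\Cc(T^*\T^2)$ with no zero on
$\T^2\times\mathcal N$, and real symbols $p_0,p_1\in\Cc(T^*\T^2)$, all
independent of $h$, such that $P:=\Op(p_0+hp_1)$ satisfies
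\begin{align}
\Gamma:=h^{-1}\D P&=\Op(g)+\cO(h),\label{e:DP}\\
\D\,\Op(e_kb)&=iP\,\Op(e_kb)+\cO(h)
\qquad\text{for all }b\in\Cc(\mathcal N).\label{e:DU}
\end{align}
\end{lemma}

\begin{proof}
Let $\Lambda=\R k\cap\Z^2$, $v=\nabla H(\xi_0)$ and
$r(x)=F(x,\xi_0)\cdot\nabla\omega(\xi_0)$. Since
$\nabla\omega=2\pi\operatorname{Hess}(H)k$,
\[
\mathcal I_\Lambda(r)=\pm2\pi|k|\,G_{\widehat B_0,\Lambda}(\cdot,\xi_0),
\]
which has no zero by \eqref{e:G}. We have $v=\alpha k^\perp$ with $\alpha\ne0$,
so $|\ell\cdot v|\ge|\alpha|$ for all $\ell\in\Z^2\setminus\Lambda$. Hence
\[
q:=-\sum_{\ell\in\Z^2\setminus\Lambda}
\frac{\widehat r_\ell}{2i\pi\,\ell\cdot v}\,e_\ell
\]
is smooth and real, and $r+v\cdot\nabla q=\mathcal I_\Lambda(r)$.

Take a real $\theta\in\Cc(\R^2)$ equal to $1$ near $\xi_0$, and put
$p_0=\theta\omega$ and $p_1=\theta q$. Applying \eqref{e:slow} to $p_0$ and
\eqref{e:fast} to $p_1$ gives \eqref{e:DP} with
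\[
g=F\cdot\nabla(\theta\omega)+\theta\,\nabla H\cdot\nabla q,
\qquad g(\cdot,\xi_0)=\mathcal I_\Lambda(r).
\]
Choose $\mathcal N$ so small that $\theta=1$ on $\mathcal N$ and $g\neq0$ on
$\T^2\times\mathcal N$. By \eqref{e:fast} and \eqref{e:composition}, both sides
of \eqref{e:DU} then equal $\Op(i\omega e_kb)+\cO(h)$.
\end{proof}

\subsection{Two functions of the frequency}

The operator $Q:=P/\eps$ is bounded and self-adjoint for each $h$, and
$\D Q=\eps\Gamma$. Define
\[
Z:=(1-iQ)^{-1},\qquad\Theta:=\arctan Q .
\]
By the spectral theorem, $\|Z\|\le1$, $\|\Theta\|\le\pi/2$, and
\begin{equation}\label{e:Z}
iZQ=Z-1,\qquad \Re Z=Z^*Z=ZZ^* .
\end{equation}

\begin{lemma}\label{l:chain}
One has $[Z,\Op(a)]=\cO(\eps)$ for every $a\in\Cc(T^*\T^2)$. The operators $Z$
and $\Theta$ are differentiable, with
\[
\D Z=i\eps Z\Gamma Z,\qquad \D\Theta=\eps Z^*Z\,\Gamma+\cO(h).
\]
\end{lemma}

\begin{proof}
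For $s\ge1$ let $Z_s=(s-iQ)^{-1}$, so that $\|Z_s\|\le1/s$. If $A=\Op(a)$ or
$A=\Gamma$, then $[P,A]=\cO(h)$ by \eqref{e:composition} and \eqref{e:DP}.
Therefore
\[
[Z_s,A]=iZ_s[Q,A]Z_s=\cO(\eps s^{-2}),\qquad
\D Z_s=i\eps Z_s\Gamma Z_s=i\eps Z_s^2\Gamma+\cO(hs^{-3}).
\]
Taking $s=1$ proves the assertions about $Z$. Next, the spectral theorem gives
\[
\Theta=\int_1^\infty\frac{Q}{s^2+Q^2}\,\dd s=\int_1^\infty\Im Z_s\,\dd s,
\qquad \int_1^\infty Z_s^2\,\dd s=Z .
\]
Since $\|\D Z_s\|$ is integrable in $s$, we may differentiate under the first
integral. Thus
\[
\D\Theta=\eps\Re(Z\Gamma)+\cO(h)=\eps(\Re Z)\Gamma+\cO(h),
\]
where the last step uses $\Gamma^*=\Gamma$ and $[Z,\Gamma]=\cO(\eps)$. We
conclude by \eqref{e:Z}.
\end{proof}

\subsection{The time average of a Fourier mode}

\begin{proof}[Proof of Theorem~\ref{t:norm}]
It suffices to find, for each $\xi_0\in\Omega$, an open neighborhood
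$\mathcal N$ of $\xi_0$ such that the estimate holds for
$b\in\Cc(\mathcal N)$. We then let $\mathcal N_k$ be the union of these
neighborhoods and use a partition of unity on the support of $b$. Write
$U=\Op(e_kb)$.

If $\omega(\xi_0)\ne0$, take $\mathcal N=\{\omega\ne0\}$. By \eqref{e:fast},
$U=\D\,\Op\big(e_kb/(i\omega)\big)+\cO(h)$. So \eqref{e:average} gives the better
bound $\|\M_TU\|\le C(h+1/T)$.

If $\omega(\xi_0)=0$, take $\mathcal N$, $g$ and $P$ from
Lemma~\ref{l:frequency}. Choose a real $\chi\in\Cc(\mathcal N)$ equal to $1$ on
the support of $b$. With $\pm$ denoting the sign of $g$ on the connected set
$\T^2\times\mathcal N$, put
\[
J=\Op(\pm\chi^2),\qquad K=\Op\big(\chi\sqrt{|g|}\big),\qquad
U_1=\Op\big(e_kb/|g|\big),\qquad S=KZ .
\]
The three symbols are smooth, compactly supported and independent of $h$. We
write $A\equiv A'$ when $A-A'=\cO(\eps)$. By \eqref{e:composition},
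\eqref{e:DP} and Lemma~\ref{l:chain}, the operators $Z,Z^*,\Gamma,K,U_1$ are
uniformly bounded and commute modulo $\cO(\eps)$. Also
\[
\Gamma J\equiv K^2,\qquad U\equiv KU_1K .
\]

\medskip
\noindent\textbf{1. Integration by parts.}
By \eqref{e:DU} and \eqref{e:Z},
\[
\eps^{-1}(Z+Z^2)\,\D U\equiv(1+Z)\,iZQ\,U=(Z^2-1)U .
\]
By Lemma~\ref{l:chain},
$\eps^{-1}\D(Z+Z^2)=iZ(\Gamma+\Gamma Z+Z\Gamma)Z$. Set
$Y=1+i(\Gamma+\Gamma Z+Z\Gamma)$, a uniformly bounded operator. The Leibniz rule
gives
\begin{equation}\label{e:parts}
U+\eps^{-1}\D\big((Z+Z^2)U\big)\equiv ZYZU\equiv S\,(YU_1)\,S .
\end{equation}

\medskip
\noindent\textbf{2. Positive commutator.}
The symbol of $J$ depends only on $\xi$, so $\D J=\cO(h)$ by \eqref{e:slow}.
Lemma~\ref{l:chain} then gives
\begin{equation}\label{e:positive}
\eps^{-1}\D(\Theta J)\equiv Z^*Z\,\Gamma J\equiv Z^*Z\,K^2
\equiv S^*S\equiv SS^* .
\end{equation}

\medskip
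\noindent\textbf{3. Averaging in time.}
Let $\rho=\eps+1/(\eps T)$. The operators $(Z+Z^2)U$ and $\Theta J$ are
uniformly bounded. Applying \eqref{e:average} to \eqref{e:parts} and
\eqref{e:positive}, we get
\[
\M_TU=\M_T(SYU_1S)+\cO(\rho),\qquad
\|\M_T(S^*S)\|+\|\M_T(SS^*)\|\le C\rho .
\]
For unit vectors $u,u'$ and any $t$,
\[
\big|\langle(SYU_1S)(t)u,u'\rangle\big|
\le C\|S(t)u\|\,\|S(t)^*u'\|
\le C\big(\langle(S^*S)(t)u,u\rangle+\langle(SS^*)(t)u',u'\rangle\big).
\]
Averaging over $t\in[0,T]$ yields $\|\M_T(SYU_1S)\|\le C\rho$, and hence
$\|\M_TU\|\le C\rho$.
\end{proof}

\section{Equidistribution in configuration space}\label{s:position}

\subsection{The product structure}

\begin{proof}[Proof of \eqref{e:product}]
Let $k\ne0$, $b\in\Cc(\mathcal N_k)$ and $I=[t_1,t_2]$ with $t_1<t_2$. Set
$T=|I|\tau_h$, so that $Th^{1/2}\to\infty$. By Theorem~\ref{t:norm},
\[
\frac1{|I|}\int_Iw_h(t;e_kb)\,\dd t
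=\big\langle\big(\M_T\Op(e_kb)\big)u_h(t_1\tau_h),u_h(t_1\tau_h)\big\rangle
\longrightarrow0 .
\]
Since $I$ is arbitrary, \eqref{e:convergence} shows that $\nu_t^B(e_kb)=0$ for
a.e.\ $t$. This extends to all $b\in\Cc(\R^2)$, because $\nu_t^B$ is carried by
$\T^2\times\Omega$ and $\Omega\subset\mathcal N_k$. So $\nu_t^B$ and
$\dd x\otimes\lambda_t$ have the same Fourier coefficients in $x$ for a.e.\ $t$.
\end{proof}

\subsection{Densities, examples and eigenfunctions}

This subsection is not needed for Theorem~\ref{t:main}. If $f\in\Cc(\R)$ equals
$1$ on $[E_1,E_2]$, Lemma~\ref{l:functional} gives
$u_h(t)=\Op(f\circ H)u_h(t)+o(1)$ uniformly in $t$. Under the hypotheses of
Theorem~\ref{t:main}, \eqref{e:product} therefore implies
\[
|u_h(t\tau_h,x)|^2\,\dd x\,\dd t\rightharpoonup\dd x\,\dd t .
\]
This covers \cite[Theorems~1.1 and~1.2]{Lechaux}, where \eqref{e:G} is checked
as follows. Let $n=\mathfrak e_\Lambda/|\mathfrak e_\Lambda|$ and
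$n\cdot\nabla H(\xi)=0$, so that $\nabla H^\perp=\pm|\nabla H|\,n$. Then
\[
|G_{\widehat B_0,\Lambda}|\ge
|\widehat B_0|\,|\nabla H|\,\big|\operatorname{Hess}(H)n\cdot n\big|
-\|\operatorname{Hess}(H)\|\,
\|\partial_x\mathscr R\|_{L^\infty(\T^2\times\Omega)} .
\]
This is positive if the Hessian is positive definite on $\Omega$ and
$\partial_x\mathscr R$ is small. For the magnetic Laplacian,
$G_{\widehat B_0,\Lambda}=-4(\xi\cdot n^\perp)\,\mathcal I_\Lambda(B)$ at these
points, so $B>0$ suffices.

\begin{proof}[Proof of Corollary~\ref{c:eigen}]
Take $b\in\Cc(\mathcal N_k)$ equal to $1$ near $\Omega$. The symbols
$a=e_k(1-b)/(H-E_h)$ are bounded in $\mathscr S^{-m}$, so
$\Op(e_k(1-b))u_h=\Op(a)(\Hh-E_h)u_h+\cO(h)=\cO(h)$. Moreover,
$\langle\Op(e_kb)u_h,u_h\rangle=\langle(\M_T\Op(e_kb))u_h,u_h\rangle$ for every
$T$. Apply Theorem~\ref{t:norm} and let $T\to\infty$.
\end{proof}

\section{Up to and beyond the Heisenberg time}\label{s:momentum}

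It remains to prove (i)--(iii). For $b\in\Cc(\R^2)$, formula \eqref{e:slow}
reads
\begin{equation}\label{e:momentum}
\frac{\dd}{\dd s}w_h(s;b)=h\tau_h\Big(w_h(s;\widetilde X_Hb)
-w_h(s;\partial_x\mathscr R\cdot\nabla b)+\cO(h)\Big).
\end{equation}
The symbol $\partial_x\mathscr R\cdot\nabla b$ has mean zero in $x$. By
\eqref{e:convergence} and \eqref{e:product}, for every bounded interval $I$,
\begin{equation}\label{e:meanzero}
\int_Iw_h(s;\partial_x\mathscr R\cdot\nabla b_s)\,\dd s\longrightarrow0
\end{equation}
whenever $b_s(\xi)$ is smooth in $(s,\xi)$ and supported in a fixed compact set
of momenta.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Here $h\tau_h\to\kappa$, with $\kappa=0$ or $\kappa=1$. Fix $t$ and $b$, and let
$b_s=b\circ\Upsilon_H^{\kappa(t-s)}$. These functions are supported in a fixed
compact set, since the flow preserves $H$. They satisfy
$\partial_sb_s=-\kappa\widetilde X_Hb_s$, so \eqref{e:momentum} gives
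\[
\frac{\dd}{\dd s}w_h(s;b_s)
=-\kappa\,w_h(s;\partial_x\mathscr R\cdot\nabla b_s)+o(1),
\]
uniformly for $s$ between $0$ and $t$. Integrating and using
\eqref{e:meanzero}, we find
\[
w_h(t;b)=w_h(0;b\circ\Upsilon_H^{\kappa t})+o(1)
\longrightarrow\lambda_0(b\circ\Upsilon_H^{\kappa t}).
\]
By dominated convergence and \eqref{e:convergence},
$\lambda_t=(\Upsilon_H^{\kappa t})_*\lambda_0$ for a.e.\ $t$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $I$ be a bounded interval of positive length and let
$\lambda_I=|I|^{-1}\int_I\lambda_t\,\dd t$. Divide \eqref{e:momentum} by
$h\tau_h$, which tends to infinity, and integrate over $I$. With
\eqref{e:meanzero}, this gives $\lambda_I(\widetilde X_Hb)=0$ for all
$b\in\Cc(\R^2)$. Applied to $b\circ\Upsilon_H^s$, it shows that
$\lambda_I(b\circ\Upsilon_H^s)$ does not depend on $s$. Each $\mathbb S_E$ is a
periodic orbit, so dominated convergence gives
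\[
\lambda_I(b)
=\lim_{T\to\infty}\lambda_I\Big(\frac1T\int_0^Tb\circ\Upsilon_H^s\,\dd s\Big)
=\int_\Omega\mu_{H(\xi)}(b)\,\lambda_I(\dd\xi)
=\int_{E_1}^{E_2}\mu_E(b)\,\sigma^B(\dd E).
\]
The last equality holds because $H_*\lambda_I=\sigma^B$ by
Lemma~\ref{l:measures}. As $I$ is arbitrary, (iii) follows. This completes the
proof of Theorem~\ref{t:main}.
\end{proof}

\appendix
\section{Appendix: positivity and functional calculus}\label{s:appendix}

The following facts are standard; see \cite{Zworski} for the nonmagnetic case.

\begin{lemma}\label{l:functional}
\begin{enumerate}
\item[\rm(1)] If $a\in\mathscr S^0$, then
$\limsup_{h\to0}\|\Op(a)\|\le\|a\|_\infty$. If moreover $a\ge0$, then
$\Op(a)\ge-o(1)$.
\item[\rm(2)] For small $h$, the operator $\Hh$ is essentially self-adjoint on
$\mathcal C^\infty(\T^2,L)$. For $f\in\Cc(\R)$, one has
$\|f(\Hh)-\Op(f\circ H)\|\to0$.
\end{enumerate}
\end{lemma}

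\begin{proof}
(1) For $M>\|a\|_\infty$, the symbol $c=(M^2-|a|^2)^{1/2}$ is in $\mathscr S^0$,
and
\[
\Op(a)^*\Op(a)+\Op(c)^*\Op(c)=M^2+\cO(h).
\]
This proves the first claim. Applying it to $\|a\|_\infty-a$ proves the second.

(2) By ellipticity, $r_\pm=(H\pm i)^{-1}$ is in $\mathscr S^{-m}$. Hence
$(\Hh\pm i)\Op(r_\pm)=1+\cO(h)$ on $\mathcal C^\infty(\T^2,L)$. For small $h$ the
right side is invertible on $L^2(\T^2,L)$, so $\Hh\pm i$ have dense range. The
symmetric operator $\Hh$ is thus essentially self-adjoint, and
$(\Hh\pm i)^{-1}=\Op(r_\pm)+\cO(h)$.

By \eqref{e:composition}, $\varphi(\Hh)=\Op(\varphi\circ H)+\cO(h)$ for every
polynomial $\varphi(E)$ in $(E+i)^{-1}$ and $(E-i)^{-1}$. Part (1) and the
spectral theorem then give
\[
\limsup_{h\to0}\|f(\Hh)-\Op(f\circ H)\|\le2\|f-\varphi\|_\infty .
\]
By the Stone--Weierstrass theorem, the right side can be made arbitrarily small.
\end{proof}

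\end{document}
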